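\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\PI}{\ensuremath{\mathsf{(PI)}}}
\newcommand{\UE}{\ensuremath{\mathsf{(UE)}}}
\newcommand{\Yam}{\ensuremath{\mathsf{(Y)}}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Invariant measures on the flow of weights]{$K$-theory and invariant measures on the flow of weights of foliation algebras}
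\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary foliation, we show that the finite invariant signed measures on the flow of weights are exactly those obtained from $K$-theory through a cyclic cocycle built from the modular derivation. This removes both hypotheses from a theorem of Yamashita and adds its converse, at the cost of enlarging the foliation C$^*$-algebra. For Yamashita's original pairing we prove the converse under his hypotheses, replace his ergodicity condition by factoriality in codimension one (apart from foliations defined by closed forms), and show that this replacement fails in every higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

A.~Connes proved in \cite{C2} that a nonzero Godbillon--Vey class forces the flow of weights of the von Neumann algebra $W(M;F)$ of a foliation to carry a finite invariant measure. In particular $W(M;F)$ has a summand of type III, as was also shown by S.~Hurder and A.~Katok \cite{HK}.

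M.~Yamashita \cite[Theorem~2]{Y} found another source of such measures. He assumes that there is a projectively invariant transverse density, condition \PI, and that the holonomies preserving this density act ergodically, condition \UE. He contracts the transverse fundamental cocycle $\phi$ with the modular derivation $D$, and shows that each value of $i_D\phi$ on $K$-theory is the total mass of an invariant measure on the flow of weights. For factors of type III$_\lambda$ with $0<\lambda<1$ he also shows that the pairing is nonzero \cite[Theorem~3]{Y}. Under \PI, H.~Moriyoshi \cite{Mo} had asked how $W(M;F)$ is related to a certain group of periods, the $K$-set.

In this paper we describe all the finite invariant measures, for every foliation. Our main theorem (Theorem~\ref{thm:main}) gives a homomorphism from a group $K_1(A)$ \emph{onto} the self-adjoint invariant normal functionals on the flow of weights, such that the total mass is the pairing with a cyclic cocycle $i_D\tau$. Neither \PI{} nor any ergodicity is assumed. The theorem rests on the fact that all invariant functionals come from summable $1$-cycles of the leaf relation (Theorem~\ref{thm:cycles}). This also gives Yamashita's conclusion for $i_D\phi$ itself, on any foliation, when it is paired with Hochschild homology (Corollary~\ref{cor:hoch}).

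The C$^*$-algebra $A$ has measurable coefficients in a II$_\infty$ factor, so it is much larger than the foliation C$^*$-algebra. We therefore also examine Yamashita's original pairing. Under \PI{} and \UE{} it is nonzero if and only if $W(M;F)$ is of type III (Theorem~\ref{thm:ue}). In his theorem, \UE{} can be replaced by a cohomological condition which allows type III$_0$ (Corollary~\ref{cor:twisted}). In codimension one, on a closed manifold, it can be replaced by factoriality unless $F$ is defined by a closed form, and the factor is of type III exactly when the $K$-set is nonzero (Theorem~\ref{thm:codim1}). In every higher codimension there are minimal foliations with a semifinite factor for which the values of the pairing and the $K$-set are both dense in $\R$ (Theorem~\ref{thm:counter}). So \UE{} cannot simply be deleted from the original statement.

We use several known ideas. The cocycles $c_g$ below generate the extended modular automorphisms of Connes and M.~Takesaki \cite{CT}, and Lemma~\ref{lem:coupling} is a form of H.~Thorisson's shift coupling \cite{Th}. Tracial coefficients are used in the spirit of P.~Antonini, S.~Azzali and G.~Skandalis \cite{AAS}. There are also related results in ergodic theory. Ergodic stationary actions which do not preserve the measure are of type III \cite{AB}. In \cite{GPTTW}, an invariant probability measure on the Krieger flow is obtained for cross sections of actions of nonunimodular groups, and is used conversely, by mass transport, to construct homogeneous treeings.

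Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:cycles} treats cycles, and Section~\ref{sec:K} proves the main theorem. Section~\ref{sec:PI} concerns projectively invariant densities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliation algebras and the flow of weights}

Let $F$ be a smooth oriented foliation of codimension $q\ge1$ on a connected oriented manifold $M$. Fix a transversal $T$ meeting every leaf. Let $G$ be the holonomy groupoid restricted to $T$, with range and source maps $r,s$, and write $G_V$ for its restriction to $V\subset T$. Fix a smooth positive density $\omega$ on $T$. Its modular function is $\delta=e^c$, where
\[
\gamma^*\omega_{r\gamma}=e^{-c(\gamma)}\omega_{s\gamma}.
\]
The modular group of the von Neumann algebra $W=W(M;F)$ of $G$ is multiplication by $e^{itc}$. We write $D$ for multiplication by $c$.

The crossed product of $W$ by the modular group is the von Neumann algebra of $G\ltimes(T\times\R)$, where $\gamma(x,t)=(\gamma x,t+c(\gamma))$. The flow of weights is its center $Z$ with the dual action $\theta$, which translates $t$. By an \emph{invariant functional} we mean a $\theta$-invariant normal functional on $Z$. By uniqueness of the Jordan decomposition, these are spanned by the invariant states. They vanish on the part of $Z$ coming from the semifinite summand of $W$.

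Leaves with holonomy may have positive measure, and we take this into account as follows. The relative commutant of $L^\infty(T)$ in $W$ is the algebra $Q=\int_T^\oplus L(G_x^x)$ of the isotropy groups. Write its center as $L^\infty(X,\mu)$. Here $X$ is fibered over $T$ and $\mu=\int_T\mu_x\,\omega$, where the probability measure $\mu_x$ is given by the canonical trace of $L(G_x^x)$. The groupoid $G$ acts on $X$ by conjugation, with $\gamma_*\mu_{s\gamma}=\mu_{r\gamma}$, and the isotropy acts trivially. Let $\cR$ be the orbit relation on $X$.

A diffeomorphism has derivative the identity at each density point of its fixed set. So $c$ vanishes on almost every $G_x^x$, and after discarding a null set $c(\gamma x,x)=c(\gamma)$ is a cocycle on $\cR$. An element of $Z$ commutes with $L^\infty(T\times\R)$, hence lies in $Q\mathbin{\bar\otimes}L^\infty(\R)$, and hence in the center of that algebra. Therefore
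\[
Z=\{g\in L^\infty(X\times\R)\mid g(y,t+c(y,x))=g(x,t)\text{ for }(y,x)\in\cR\},
\]
with $\theta_u g(x,t)=g(x,t+u)$. We represent $g\in Z$ by a bounded Borel function satisfying this identity everywhere. If almost every leaf has trivial holonomy, then $X=T$ and $\cR=G$ up to null sets.

Finally, fix Borel bisections $S_0=T,S_1,S_2,\dots$ of $G$ whose graphs partition the leaf relation on $T$. Their graphs on $X$ partition $\cR$.

\subsection{The modular form and its periods}

Take a locally finite cover of $M$ by foliation charts $U_i$, with submersions $\pi_i\colon U_i\to T$ given by sliding along the leaves. Let $\gamma_{ij}\colon U_i\cap U_j\to G$ be the transition cocycle, so that $\gamma_{ij}\pi_j=\pi_i$, and put $c_{ij}=c\circ\gamma_{ij}$. Given a partition of unity $(\chi_i)$, put $h_j=-\sum_i\chi_ic_{ij}$. Then $h_i-h_j=c_{ij}$ and $\sum_j\chi_jh_j=0$. Hence the forms $e^{h_j}\pi_j^*\omega$ patch to a $q$-form $\Omega$ defining $F$, and
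\begin{equation}\label{eq:theta}
d\Omega=\vartheta\wedge\Omega,\qquad
\vartheta=\sum_j\chi_j\,dh_j=\sum_{i,j}c_{ij}\chi_i\,d\chi_j .
\end{equation}
The two conditions of \cite{Y} are the following.
\begin{description}
\item[\PI] The function $c$ is locally constant on $G$.
\item[\UE] The subgroupoid $\ker c$ acts ergodically on $T$.
\end{description}
Under \PI{} we have $\vartheta=dh_j$ on $U_j$, so $\vartheta$ is closed. We write $\Per\subset\R$ for its group of periods. Moriyoshi's \emph{$K$-set}, as recalled in \cite{Y}, consists of the periods of $\vartheta$ over those integral homology classes on which all closed $F$-basic $1$-forms vanish.

On the bundle $\Det(M)$ of positive transverse densities, write a point over $U_j$ as $e^{t_j}\pi_j^*\omega$. The functions $t_j-h_j$ patch together. So under \PI{} the $dt_j$ define a closed form $dt$ cohomologous to $\vartheta$. It does not depend on the charts, and it vanishes along the leaves of the lifted foliation.

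\begin{lem}\label{lem:per}
Assume \PI. There is a locally constant function $k\colon T\to\R/\Per$ with $c=k\circ r-k\circ s$ modulo $\Per$. If an open set $V\subset T$ meets every leaf, then $\Per$ is contained in the group generated by $c(G_V)$.
\end{lem}

\begin{proof}
The form $dt$ has a primitive with values in $\R/\Per$, which is constant on the lifted leaves. Its restriction to $\Det(T)=T\times\R$ is a $G$-invariant function of the form $t-k(x)$ with $k$ locally constant. This gives the first claim. For the second, choose the $\pi_j$ with values in $V$. Each period of $\vartheta$ is then a sum of values of the $c_{ij}$.
\end{proof}

\section{Cycles and invariant functionals}\label{sec:cycles}

In this section and the next we assume neither \PI{} nor \UE.

\begin{dfn}
A \emph{cycle} is a complex Borel measure $z$ on $\cR$ such that the two marginals of $z$ are equal, the marginals of $|z|$ are absolutely continuous with respect to $\mu$, and $\int|c|\,d|z|<\infty$.
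\end{dfn}

For $g\in Z$ put $H_g(x,t)=\int_0^tg(x,u)\,du$ and $c_g(y,x)=H_g(y,c(y,x))$. The invariance of $g$ gives
\begin{equation}\label{eq:cg}
c_g(y,x)=H_g(y,t+c(y,x))-H_g(x,t)\qquad\text{for all }t\in\R.
\end{equation}
Thus $c_g$ is a cocycle on $\cR$, with $|c_g|\le\|g\|\,|c|$ and $c_1=c$. For a cycle $z$ we define
\[
\nu_z(g)=\int_\cR c_g\,dz .
\]

\begin{lem}\label{lem:coupling}
Let $p,p'$ be absolutely continuous probability measures on $X\times\R$ which define the same state on $Z$. Then they have a coupling carried by the pairs of points lying in the same $G$-orbit.
\end{lem}

\begin{proof}
Regard the $S_n$ as partial transformations of $X\times\R$. Starting from $p_0=p$ and $p_0'=p'$, let $\rho_n$ be the infimum of the measures $p_n$ and $(S_n^{-1})_*p_n'$, and put
\[
p_{n+1}=p_n-\rho_n,\qquad p'_{n+1}=p'_n-(S_n)_*\rho_n .
\]
The decreasing limits $p_\infty,p'_\infty$ agree on invariant sets, and $p_\infty\perp(S_n^{-1})_*p'_\infty$ for all $n$. Let $Y$ be the set where the density of $p_\infty$ is positive. Its saturation $\bigcup_nS_nY$ is then $p'_\infty$-null, and so it is $p_\infty$-null. Hence $p_\infty=p'_\infty=0$. The sum of the measures $\rho_n$, placed on the graphs of the $S_n$, is the required coupling.
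\end{proof}

\begin{thm}\label{thm:cycles}
For every cycle $z$, the functional $\nu_z$ is an invariant functional with $\nu_z(1)=\int c\,dz$. Every invariant functional is of this form. A positive one comes from a positive cycle carried by $\{c>0\}$.
\end{thm}

\begin{proof}
The functional $\nu_z$ integrates $g$ against a finite absolutely continuous measure on $X\times\R$, so it is well defined and normal. By \eqref{eq:cg},
\[
c_{\theta_ug}(y,x)=H_g(y,u+c(y,x))-H_g(y,u)=c_g(y,x)+H_g(x,u)-H_g(y,u).
\]
The function $H_g(\cdot,u)$ is bounded and the marginals of $z$ agree. Hence $\nu_z(\theta_ug)=\nu_z(g)$.

For the converse it suffices to treat an invariant state $\nu$. Extend it to a normal state of $L^\infty(X\times\R)$, given by a probability measure $p$. Let $p'$ be the image of $p$ under $(x,t)\mapsto(x,t+1)$. Since $\nu$ is invariant, Lemma~\ref{lem:coupling} applies to $p$ and $p'$. Translating the second point of the coupling by $-1$ gives a coupling of $p$ with itself. Let $\Prob$ be the law of the corresponding stationary Markov chain $(x_j,t_j)_{j\in\Z}$. Each $(x_j,t_j)$ has law $p$, and
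\begin{equation}\label{eq:chain}
(x_{j+1},x_j)\in\cR,\qquad c(x_{j+1},x_j)=1+t_{j+1}-t_j .
\end{equation}

These increments need not be integrable, so we pass to an induced map. Enumerate $\Z$. For each path let $k$ be the first integer in this enumeration such that some $t_j$ lies in $[k,k+1)$. The function $k$ is shift invariant, and the set $E=\{t_0\in[k,k+1)\}$ meets every orbit of the shift. Let $n\ge1$ be the first return time to $E$. The return map preserves $\Prob|_E$, and $\int_En\,d\Prob=1$ by Kac's formula.

Let $z$ be the image of $\Prob|_E$ under $(x_n,x_0)$. Its marginals are equal and absolutely continuous. On $E$ we have $|t_n-t_0|<1$, so
\[
0<c(x_n,x_0)=n+t_n-t_0<n+1 .
\]
Thus $z$ is a positive cycle carried by $\{c>0\}$.

Let $g\in Z$ be real and put $\bar g=\int_0^1\theta_ug\,du$. Summing \eqref{eq:cg} along the path and using \eqref{eq:chain}, we get
\[
c_g(x_n,x_0)=\sum_{j=1}^n\bar g(x_j,t_j)+\bigl(H_g(x_n,t_n)-H_g(x_0,t_0)\bigr).
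\]
By Kac's formula the sum has integral $\int\bar g\,dp=\nu(g)$ over $E$. The last term is integrable, because the other two are. If $H_g$ is truncated at heights $\pm K$, that term has integral zero by invariance of $\Prob|_E$, and its absolute value does not increase. Letting $K\to\infty$ shows that its integral is zero. Hence $\nu_z(g)=\nu(g)$.
\end{proof}

\subsection{Cycles from the fundamental cocycle}

Let $z$ be a finite absolutely continuous complex measure on $G$ with $r_*z=s_*z$, for which $c$ is integrable. Place $\mu_{s\gamma}$ on the graph of $\gamma$ and integrate against $z$. This gives a cycle on $\cR$ with the same integral of $c$, so we call $z$ a cycle as well.

For any foliation, contraction of the transverse fundamental cocycle with $D$ gives the Hochschild cocycle
\begin{equation}\label{eq:iD}
i_D\phi(f^0,\dots,f^{q+1})=\sum_{j=1}^{q+1}(-1)^{j-1}\int_Tf^0\,df^1\cdots D(f^j)\cdots df^{q+1}
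\end{equation}
on $C_c^\infty(G)$. Under \PI{} it is cyclic \cite{Y}.

\begin{cor}\label{cor:hoch}
Each of the following numbers is the total mass of an invariant functional:
\begin{enumerate}
\item $\pair{i_D\phi}{\zeta}$, for a Hochschild $(q+1)$-cycle $\zeta$ of $C_c^\infty(G)$;
\item $\int_M\vartheta\wedge\beta$, for a closed compactly supported form $\beta$ of degree $\dim M-1$ which is a multiple of $\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) In \eqref{eq:iD} replace $D$ by multiplication by a function $b$ on $G$, and evaluate on $\zeta$. The result is $\int b\,dz$ for a finite absolutely continuous measure $z$ on $G$, carried by a set on which $c$ is bounded.

If $b=k\circ r-k\circ s$ with $k\in C_c^\infty(T)$, then multiplication by $b$ is the inner derivation $[k,\cdot\,]$. The cochain $df^1\cdots[k,f^j]\cdots df^{q+1}$ is a cup product of derivations, one of which is inner. So it is a Hochschild coboundary with values in the bimodule of $q$-forms on $G$. Since $\int_T$ is a trace on that bimodule, we get $\int b\,dz=0$. Thus $z$ is a cycle, and $\nu_z(1)=\pair{i_D\phi}{\zeta}$.

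(2) Put $z=\sum_{i,j}(\gamma_{ij})_*(\chi_i\,d\chi_j\wedge\beta)$. It is absolutely continuous because the $\pi_j$ are submersions. We have $r_*z=0$ because $\sum_jd\chi_j=0$. For $k\in C_c^\infty(T)$, Stokes' formula and $d(k\circ\pi_j)\wedge\Omega=0$ give
\[
\int k\circ s\,dz=\sum_j\int_M(k\circ\pi_j)\,d\chi_j\wedge\beta=0 .
\]
So $z$ is a cycle, and $\int c\,dz=\int_M\vartheta\wedge\beta$ by \eqref{eq:theta}.
\end{proof}

The numbers in (2) are the values of the Godbillon operator, see \cite{HH,HK}. The form $(d\vartheta)^q$ is a multiple of $\Omega$, so (2) includes Connes's conclusion for a nonzero Godbillon--Vey class $[\vartheta\wedge(d\vartheta)^q]\in H^{2q+1}(M)$.

\begin{rmk}
Compactly supported cycles do not suffice in Theorem~\ref{thm:cycles}. Let $F$ be the suspension of a circle diffeomorphism of type III$_1$ \cite{Ma}, so that there is an invariant state. Subdividing the arrows of a compactly supported cycle into steps of the generator gives a finite absolutely continuous invariant measure on the circle, with the same integral of $c$. Such a measure is zero.
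\end{rmk}

\section{\texorpdfstring{$K$}{K}-theory and invariant functionals}\label{sec:K}

\subsection{The coefficient algebra}

Let $B$ be the core of the Araki--Woods factor of type III$_1$. It is a II$_\infty$ factor with a trace $\tau_B$ and a continuous flow $\alpha$ such that $\tau_B\circ\alpha_t=e^t\tau_B$. Let $N$ be the crossed product of $L^\infty(T;B)$ by $G$, where $\gamma$ acts by $\alpha_{c(\gamma)}$. The scaling of $\tau_B$ cancels the Jacobian $e^{-c}$. Hence $\int_T\tau_B(\cdot)\,\omega$ is invariant and induces a semifinite trace $\tau$ on $N$.

The algebra $N$ contains $Q\mathbin{\bar\otimes}B$, whose center is $L^\infty(X)$. Let $w_n\in N$ be the partial isometry given by $S_n$. Then
\[
L^2(N,\tau)=\bigoplus_nw_nL^2(Q\mathbin{\bar\otimes}B).
\]
For $b\in L^\infty(\cR)$ put $b_n(x)=b(S_nx,x)$, and let $b$ act on the $n$-th summand as right multiplication by $b_n$. This is a normal representation of $L^\infty(\cR)$. The functions $(y,x)\mapsto k(y)$ and $(y,x)\mapsto k(x)$ act as left and right multiplication by $k\in L^\infty(X)$. For $a\in L^2(N)$ we define a positive measure $m_a$ on $\cR$ by $\int b\,dm_a=(b\cdot a,a)$.

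If $b$ is a real Borel cocycle on $\cR$, then conjugation by $e^{itb}$ fixes $Q\mathbin{\bar\otimes}B$ and sends $w_n$ to $w_ne^{itb_n}$. It thus defines a $\tau$-preserving flow $\sigma^b$ on $N$, which acts on $L^2(N)$ as $e^{itb}$. The flow $\sigma=\sigma^c$ is given by the same formula as the modular group of $W$.

Let $\cA$ be the set of $a\in N\cap L^2(N)$ for which
\[
[a]^2=\int_\cR|c|\,dm_a=\frac1{2\pi}\int_\R\|\sigma_t(a)-a\|_2^2\,\frac{dt}{t^2}
\]
is finite. This is an analogue of Krein's algebra $L^\infty\cap H^{1/2}$ of the circle. The second expression gives $[a^*]=[a]$ and $[aa']\le\|a\|[a']+[a]\|a'\|$. So $\cA$ is a Banach $*$-algebra for the norm $\|a\|+\|a\|_2+[a]$. We let $A$ be its closure in the operator norm.

Suppose that $a\in M_k(\cA)$ and that $u=1+a$ is invertible in $M_k(N)$. Then $u^{-1}-1=-u^{-1}a$ and
\[
\sigma_t(u^{-1})-u^{-1}=-\sigma_t(u^{-1})(\sigma_t(a)-a)u^{-1},
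\]
so $u^{-1}-1\in M_k(\cA)$. Thus $\cA$ is stable under holomorphic functional calculus in $A$. In particular $K_1(\cA)=K_1(A)$, and each class is represented by a unitary in some $1+M_k(\cA)$.

\subsection{The main theorem}

\begin{lem}\label{lem:cocycle}
Let $g\in Z$ be real and put $\Delta_t=\sigma_t^{c_g}-\mathrm{id}$. Then
\[
\psi_g(a^0,a^1)=\lim_{t\to0}\frac1{it}\,\tau(a^0\Delta_ta^1)
\]
is a continuous cyclic $1$-cocycle on $\cA$, and $\psi_g(a^*,a)=\int c_g\,dm_a$.
\end{lem}

\begin{proof}
We have $|e^{itc_g}-1|\le|t|\,\|g\|\,|c|$. By the Cauchy--Schwarz inequality and dominated convergence, the limit exists, is bounded by $\|g\|[a^0][a^1]$, and satisfies the last formula. The identity $\tau(a^0\Delta_ta^1)=\tau(a^1\Delta_{-t}a^0)$ shows that $\psi_g$ is antisymmetric.

Next, $|e^{itc_g}-1|^2/|t|$ tends to $0$ pointwise and is at most $2\|g\|\,|c|$. So $\|\Delta_ta\|_2^2=o(|t|)$ for $a\in\cA$. In the identity
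\[
\tau\bigl(a^0\Delta_t(a^1a^2)\bigr)=\tau(a^0a^1\Delta_ta^2)+\tau(a^2a^0\Delta_ta^1)+\tau(a^0\,\Delta_ta^1\,\Delta_ta^2)
\]
the last term is therefore $o(|t|)$. Dividing by $it$ and letting $t\to0$ gives the Hochschild identity.
\end{proof}

The cocycle $\psi_1$ extends $\tau(a^0Da^1)$, and we denote it by $i_D\tau$.

\begin{thm}\label{thm:main}
Let $(M;F)$ be any foliation and $\omega$ any smooth positive transverse density. There is a surjective homomorphism $\kappa\mapsto\nu_\kappa$ from $K_1(A)$ to the group of self-adjoint $\theta$-invariant normal functionals on $Z$, such that
\[
\nu_\kappa(1)=\pair{i_D\tau}{\kappa}.
\]
In particular, the flow of weights of $W(M;F)$ has an invariant normal state if and only if $i_D\tau$ pairs nontrivially with $K_1(A)$.
\end{thm}

\begin{proof}
A continuous cyclic $1$-cocycle $\psi$ on a Banach algebra defines a homomorphism on $K_1$ by $[u]\mapsto(\psi\#\tr)(u^{-1}-1,u-1)$, see \cite{C1}. For real $g\in Z$ put $\nu_\kappa(g)=\pair{\psi_g}{\kappa}$. This is additive in $\kappa$ and has the stated value at $g=1$.

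Represent $\kappa$ by a unitary $u=1+a$ with $a\in M_k(\cA)$, and put $z=\sum_{i,j}m_{a_{ij}}$. The marginals of $z$ are the functionals $f\mapsto(\tau\otimes\tr)(faa^*)$ and $f\mapsto(\tau\otimes\tr)(fa^*a)$ on $L^\infty(X)$. They agree because $a$ is normal. So $z$ is a positive cycle, and $\nu_\kappa(g)=\nu_z(g)$ by Lemma~\ref{lem:cocycle}. By Theorem~\ref{thm:cycles}, $\nu_\kappa$ extends to a self-adjoint invariant functional.

For surjectivity it is enough to reach a positive invariant functional $\nu$. By Theorem~\ref{thm:cycles}, $\nu=\nu_z$ for a positive cycle $z$ with no mass on the diagonal. For $n\ge1$ let $z_n$ be its restriction to the graph $\{(S_nx,x)\}$. Let $f_n$ and $f_n'$ be the densities, with respect to $\mu$, of the images of $z_n$ under $(y,x)\mapsto x$ and $(y,x)\mapsto y$. Then
\[
f_n'(S_nx)=e^{c(S_nx,x)}f_n(x),\qquad \sum_nf_n=\sum_nf_n'\in L^1(X,\mu).
\]
Fix a copy of $L^\infty(0,\infty)$ in $B$ on which $\tau_B$ is Lebesgue measure. Let $e_n\in L^\infty(X;B)$ be the projection whose value at $x$ is the indicator function of the interval from $\sum_{j<n}f_j(x)$ to $\sum_{j\le n}f_j(x)$. Define $e_n'$ in the same way from the $f_j'$. Then $\sum_ne_n=\sum_ne_n'$ is a projection $e$ of finite trace.

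The finite projections $w_ne_nw_n^*$ and $e_n'$ of $L^\infty(X;B)$ have the same fiberwise trace $f_n'$. So there is $v_n\in L^\infty(X;B)$ with $v_n^*v_n=w_ne_nw_n^*$ and $v_nv_n^*=e_n'$. The strongly convergent sum
\[
u=1-e+\sum_{n\ge1}v_nw_ne_n
\]
is a unitary of $N$. The term $v_nw_ne_n$ lies in the $n$-th summand of $L^2(N)$ and has initial projection $e_n$, so its measure is $z_n$. Hence $m_{u-1}=z+m_e$. The measure $m_e$ is carried by the diagonal, where every $c_g$ vanishes. Thus $u-1\in\cA$ and $\nu_{[u]}=\nu_z=\nu$.
\end{proof}

\section{Projectively invariant densities}\label{sec:PI}

\subsection{Periods and the dual fundamental cocycle}

Assume \PI. Let $\Met(M)$ be the bundle of metrics on the normal bundle of $F$. Let $\Met(T)$ be its restriction to $T$, of dimension $q'+1=q+q(q+1)/2$, and let $\Met G$ be the corresponding action groupoid. Yamashita's theorem is stated for the dual fundamental cocycle
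\[
\hat\phi(f^0,\dots,f^{q'})=\int_{\Met(T)}dt\wedge f^0\,df^1\cdots df^{q'}
\]
on $C_c^\infty(\Met G)$. We use two facts from \cite[Sections 3 and 4]{Y}. The pairing with $\hat\phi$ extends to $K_{q'}(C_r^*(\Met G))$, and under the Connes--Thom isomorphism it is the pairing with the contraction $i_D\phi$ of the fundamental cocycle on the metrics of volume $\omega$. We normalize pairings so that the fundamental cocycle of $\R^{q'}$ takes the value $1$ on the Bott class. The conclusion of \cite[Theorem~2]{Y} is the following statement.
\begin{description}
\item[\Yam] Every number in $\pair{\hat\phi}{K_{q'}(C_r^*(\Met G))}$ is the total mass of an invariant functional.
\end{description}
It holds exactly when the pairing vanishes or an invariant state exists.

\begin{prop}\label{prop:range}
Under \PI{} we have $\Per\subset\pair{\hat\phi}{K_{q'}(C_r^*(\Met G))}$.
\end{prop}

\begin{proof}
Any $a\in\Per$ is the integral of $dt$ over a loop in $\Met(M)$. The lifted foliation has codimension $q'+1\ge2$, so a generic perturbation of the loop is nowhere tangent to the leaves. By transverse orientability it extends to a transverse immersion of $V=S^1\times\R^{q'}$.

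After shrinking the normal directions, we can cover $S^1$ by arcs $I_1,\dots,I_k$ such that each $V_i=I_i\times\R^{q'}$ is mapped diffeomorphically onto an open subset of $\Met(T)$ by the lift of one of our submersions. The transition cocycle identifies $V_i\cap V_j$ with an open bisection $V_{ij}$ of $\Met G$. Choose real functions $\eta_i\in C_c^\infty(I_i)$ with $\sum\eta_i^2=1$. Send $f\in C_c^\infty(V)$ to the matrix whose $(i,j)$ entry is the function $\eta_i\eta_jf$ on $V_{ij}$. This is a $*$-homomorphism into $M_k(C_c^\infty(\Met G))$.

In terms of the rank one projection $e=(\eta_i\eta_j)$, the pullback of $\hat\phi\#\tr$ is
\[
\int_Vdt\wedge\tr\bigl(ef^0\,d(ef^1)\cdots d(ef^{q'})\bigr)=\int_Vdt\wedge f^0\,df^1\cdots df^{q'}.
\]
Indeed, terms with two factors $de$ vanish because $e$ depends on one variable, and terms with one vanish because $\tr(e\,de)=0$. On functions of the $\R^{q'}$ variable alone, this is $\pm a$ times the fundamental cocycle of $\R^{q'}$. So the image of the Bott class pairs to $\pm a$.
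\end{proof}

This gives Yamashita's theorem together with its converse.

\begin{thm}\label{thm:ue}
Under \PI{} and \UE{} the following are equivalent:
\begin{enumerate}
\item $\hat\phi$ pairs nontrivially with $K_{q'}(C_r^*(\Met G))$;
\item $[\vartheta]\ne0$ in $H^1(M;\R)$;
\item the flow of weights has an invariant normal state;
\item $W(M;F)$ is of type \textup{III}.
\end{enumerate}
\end{thm}

\begin{proof}
The level sets of the function $k$ of Lemma~\ref{lem:per} are open and invariant under $\ker c$. So $k$ is constant, and that lemma shows that $c(G)$ generates $\Per$.

If $\Per=0$, then $c=0$. In that case $W$ is semifinite and $i_D\phi=0$, so all four statements fail. If $\Per\ne0$, then (1) holds by Proposition~\ref{prop:range}. By \UE{} we have $L^\infty(T\times\R)^G=L^\infty(\R/\overline{\Per})$. Integration against the $\mu_x$, followed by the Haar measure of this compact group, is a faithful invariant state on $Z$. This gives (3) and (4).
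\end{proof}

The next condition replaces \UE{} and involves no ergodicity.

\begin{cor}\label{cor:twisted}
Assume \PI, and suppose that $\vartheta\wedge\Omega$ is not exact for the differential $d-\vartheta\wedge$. Then there is an invariant state, and \Yam{} holds.
\end{cor}

\begin{proof}
The form $\vartheta\wedge\Omega$ is closed for this differential. By Poincar\'e duality for flat line bundles, there is a compactly supported form $\eta$ with $d\eta=-\vartheta\wedge\eta$ and $\int_M\vartheta\wedge\Omega\wedge\eta\ne0$. The form $\beta=\Omega\wedge\eta$ is closed, so Corollary~\ref{cor:hoch} applies.
\end{proof}

\begin{example}
Let $L\in\mathrm{SL}_2(\Z)$ have eigenforms $du,dv$ with eigenvalues $\lambda,\lambda^{-1}$, where $0<\lambda<1$. Let $S$ be an ergodic diffeomorphism of a closed connected manifold $Y$ of positive dimension, preserving a volume form $\rho$. On the mapping torus of $L\times S$, with suspension coordinate $s$, the form $\lambda^sdu\wedge\rho$ defines a foliation satisfying \PI, with $[\vartheta]=\log\lambda\,[ds]$. The form $\eta=\lambda^{-s}dv$ shows that Corollary~\ref{cor:twisted} applies.

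By ergodicity of the linear flow on $\T^2$, the algebra $Z$ consists of the functions on $Y\times\R$ invariant under $(y,t)\mapsto(Sy,t-\log\lambda)$. So $W$ is a factor of type III$_0$, a case which \UE{} excludes.
\end{example}

\subsection{Codimension one}

The second half of the next proof is an expansion argument of the kind used by D.~Sullivan \cite{Su}. We write $S(W)$ for Connes's $S$-invariant.

\begin{thm}\label{thm:codim1}
Suppose that $M$ is closed, $q=1$, \PI{} holds, and $F$ is ergodic. Then exactly one of the following occurs.
\begin{enumerate}
\item $F$ is defined by a closed nonsingular $1$-form, $W$ is semifinite, and the $K$-set is zero.
\item $W$ is a factor of type $\mathrm{III}_\lambda$ with $0<\lambda\le1$, the $K$-set equals $\Per\neq0$, and \Yam{} holds.
\end{enumerate}
If $F$ is also minimal, then $\log(S(W)\cap\R_{>0})$ is the closure of the $K$-set.
\end{thm}

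\begin{proof}
In a coordinate with $\omega=dx$, holonomies are affine with slope $\gamma'=e^{-c(\gamma)}$. So only countably many leaves have holonomy, and $W$ is a factor.

We use a finite foliation atlas and a slight enlargement of it, transporting $\omega$ by holonomy. This lets us assume that $T$ is a finite union of intervals, containing an open set $T_0$ which meets every leaf and a compact set $T_1\supset T_0$, with the following property for some $\varepsilon>0$. Each arrow of $G_{T_0}$ is a word $\gamma_n\cdots\gamma_1$ in arrows of $G_{T_0}$, each of which extends to a holonomy from the $\varepsilon$-neighborhood of its source into $T_1$. If all initial subwords have slope at most $K\ge1$, the word therefore extends to the $\varepsilon/K$-neighborhood of its source.

For $x\in T_0$ put
\[
m(x)=\sup\{\gamma'\mid\gamma\in G_{T_0},\ s\gamma=x\}\in[1,\infty].
\]
This function is lower semicontinuous and satisfies $m(r\gamma)\gamma'=m(s\gamma)$.

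We claim that the invariant set $U=\{m<\infty\}$ is open and that $m$ is locally bounded on it. By compactness there is $C\ge1$ such that each point of $T_1$ is sent into $T_0$ by an arrow of slope at least $1/C$. So for $x\in U$, all arrows from $x$ into $T_1$ have slope at most $Cm(x)$. Let $y\in T_0$ satisfy $|y-x|<\varepsilon/(Cm(x))$. By induction on its length, every word with source $y$ extends to the segment from $x$ to $y$ and has slope at most $Cm(x)$. Indeed, the image of the segment then has length less than $\varepsilon$, so the next letter maps it into $T_1$. Thus $m(y)\le Cm(x)$, which proves the claim.

\emph{Case 1: $U\neq\emptyset$.} By ergodicity $U$ is conull, hence dense, in $T_0$. Let $x\in U$. Choose $K$ and an interval $J\subset U$ centered at $x$, of length less than $\varepsilon/K$, on which $m\le K$. Let $I$ be the $\eta$-neighborhood of $x$, where $\eta$ is small compared with $|J|$, depending on $K$. The arrows of $G_I$ extend to affine holonomies on $J$. The set $\Gamma$ of these affine maps is closed under inversion. Its elements have slopes in $[1/K,K]$ and move $x$ by $O(\eta)$. Hence products of four of them are holonomies on a neighborhood $J'\subset J$ of $x$ which does not depend on $\eta$.

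Suppose that two elements of $\Gamma$ do not commute. Then some $f\in\Gamma$ has slope greater than $1$, and the translations by $\pm b$ are holonomies on $J'$ for some nonzero $b=O(\eta)$. Starting at $x$, we alternately apply $f$ and enough translations to return within distance $|b|$ of $x$. All the points visited are within $O(\eta)$ of $x$, so they lie in $J'$. This gives $m(x)=\infty$, a contradiction.

So either $\Gamma$ consists of translations, or its elements have a common fixed point $p$ and one of them has slope greater than $1$. In the latter case $p\notin J$, since otherwise $m(p)=\infty$. Thus $G_I$ preserves $dy$ or $dy/|y-p|$. It also preserves $m(y)\,dy$, and by ergodicity the two densities are proportional almost everywhere.

It follows that $1/m$ agrees almost everywhere with a positive locally affine function $\ell$ on $U$. From $\ell(r\gamma)=\gamma'\ell(s\gamma)$ we see that the slope of $\ell$ is invariant, so it is a constant $a$. By semicontinuity of $m$, the function $\ell$ tends to $0$ at each point of $T_0\setminus U$. If there were such a point, the dense set $U$ would have a component with right endpoint in $T_0\setminus U$, and also one with left endpoint there. This would give both $a<0$ and $a>0$.

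So $U=T_0$, and $dy/\ell$ defines a closed nonsingular basic form $\xi$ on $M$. In particular $W$ is semifinite. The functions $h_j+\log(\ell\circ\pi_j)$ patch together, so $\vartheta+a\xi$ is exact and the $K$-set is zero. This is (1), and the last assertion holds in this case.

\emph{Case 2: $U=\emptyset$.} For $x\in T_0$ and $n\ge1$, take a word with source $x$ and stop it when its slope $K_n$ first exceeds $n$. It maps the $\varepsilon/K_n$-neighborhood of $x$ affinely onto the $\varepsilon$-neighborhood of a point of $T_0$. Along a subsequence, these images contain a fixed open interval $I_x$. Let $\rho_n\colon I_x\to T$ be the inverse maps.

Choose $x$ with a dense orbit and put $I=I_x$. Since $\rho_n(I)$ shrinks to $x$, every nonempty open set $V\subset T$ contains the image of $I$ under a holonomy. Conjugating by this affine map gives
\begin{equation}\label{eq:values}
c(G_I)\subset c(G_V).
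\end{equation}
Taking for $V$ a shorter subinterval of $I$ also shows that $c(G_I)\ne\{0\}$.

Let $a\in c(G_I)$, let $Y\subset T_0$ have positive measure, and let $y$ be a density point of $Y$. For the maps $\rho_n$ attached to $y$, the measure of $I_y\setminus\rho_n^{-1}(Y)$ tends to $0$. By \eqref{eq:values} there is an open bisection in $G_{I_y}$ on which $c=a$. For large $n$ it maps a nonnull subset of $\rho_n^{-1}(Y)$ into $\rho_n^{-1}(Y)$. Conjugating by $\rho_n$, we see that $c=a$ on a nonnull subset of $G_Y$.

Hence $e^a$ lies in the ratio set of the leaf relation, which equals $S(W)$ \cite{FM}. The closed group $\Sigma=\log(S(W)\cap\R_{>0})$ thus contains $c(G_I)$ and is nonzero. So $W$ is of type III$_\lambda$ with $\lambda>0$. Its flow of weights is the translation flow on the compact group $\R/\Sigma$, and \Yam{} holds.

A nonzero basic $1$-form would give an absolutely continuous invariant transverse measure, which is impossible in type III. So the $K$-set is $\Per$. Since $I$ is connected, Lemma~\ref{lem:per} gives $c(G_I)\subset\Per$. Hence $\Per\ne0$, and $\Sigma\subset\overline{\Per}$ by the definition of the ratio set. If $F$ is minimal, then $I$ meets every leaf, and the same lemma gives $\Per\subset\Sigma$.
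\end{proof}

The exception (1) is needed. On a linear foliation of $\T^2$ with irrational slope, the density $e^x\,dx$ satisfies \PI{} and has nonzero periods. So \Yam{} fails by Proposition~\ref{prop:range}.

\subsection{Higher codimension}

In that last example the class $[\vartheta]$ is basic. In higher codimension, \Yam{} can fail even for a minimal foliation without nonzero closed basic $1$-forms.

\begin{thm}\label{thm:counter}
Let $\Lambda=a_1\Z+\dots+a_k\Z$ be a dense subgroup of $\R$.
\begin{enumerate}
\item Let $(M;F)$ be any foliation of codimension $q$ in which almost every leaf has trivial holonomy. There is a foliation $F'$ of codimension $q+1$ on $M\times\T^k$ which satisfies \PI{} with $\Per=\Lambda$ and has the same flow of weights as $F$. It is minimal if $F$ is.
\item In every codimension at least $2$ there is a minimal foliation of a torus, satisfying \PI, whose von Neumann algebra is a semifinite factor, whose $K$-set is $\Lambda$, and for which the values of $\hat\phi$ on $K$-theory include $\Lambda$. In particular \Yam{} fails.
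\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $l(y)=\sum a_iy_i$. Pull back the lifted foliation of $\Det(M)$ by the submersion $M\times\R^k\to\Det(M)$, $(x,y)\mapsto e^{l(y)}\Omega_x$, which has connected fibers. The result is invariant under $\Z^k$, so it descends to a foliation $F'$ of $M\times\T^k$. This foliation is defined by the local submersions $(\pi_j,l+h_j)$ into $T\times\R$. Its holonomy pseudogroup is equivalent to the one given by
\begin{equation}\label{eq:ext}
(x,t)\mapsto(\gamma x,\ t+c(\gamma)+a)\qquad(\gamma\in G,\ a\in\Lambda).
\end{equation}
So almost every leaf of $F'$ has trivial holonomy, and $F'$ is minimal if $F$ is.

The map \eqref{eq:ext} multiplies the density $e^t\omega\,dt$ by $e^a$. Hence \PI{} holds, with modular cocycle $-a$. The class of the modular form is $-[dl]$, so $\Per=\Lambda$. The flow of weights of $F'$ consists of the functions on $T\times\R\times\R$ invariant under
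\[
(x,t,t')\mapsto(\gamma x,\ t+c(\gamma)+a,\ t'-a),
\]
with $\theta$ translating $t'$. Since $\Lambda$ is dense, these are exactly the functions $g(x,t+t')$ with $g\in Z$.

(2) By Y.~Katznelson \cite{Ka}, see also \cite{Ma}, there is a smooth orientation preserving circle diffeomorphism which is minimal and ergodic and preserves an infinite $\sigma$-finite measure equivalent to Lebesgue measure. By ergodicity it has no nonzero finite absolutely continuous invariant measure. So its suspension $F$ on $\T^2$ has a semifinite factor and no nonzero basic $1$-form. By Theorem~\ref{thm:codim1}, no density for $F$ satisfies \PI. The foliation $F'$ of (1) is minimal and has codimension $2$. Its algebra is a semifinite factor, since its flow of weights is that of $F$.

We show that $F'$ has no nonzero closed basic $1$-form. Take $T$ to be an interval. Such a form is a closed $1$-form on $T\times\R$ invariant under \eqref{eq:ext}, hence under all translations in $t$. So it equals $b\,dt+du$, with $b$ constant and $u\in C^\infty(T)$. Invariance under $G$ says that $bc+u\circ r-u\circ s$ is locally constant. If $b\ne0$, then $e^{-u/b}\omega$ satisfies \PI{} for $F$, which is impossible. So $b=0$. Then $du$ is basic for $F$, and hence zero.

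The $K$-set of $F'$ is therefore $\Per=\Lambda$. For larger codimensions, take the product of $F'$ with copies of an irrational linear foliation of $\T^2$, each with its invariant density. The product is minimal, has a semifinite factor, and has $\Per=\Lambda$. A closed basic $1$-form on it restricts to zero on the first factor, so the $K$-set is still $\Lambda$. In all cases Proposition~\ref{prop:range} shows that the values of $\hat\phi$ include $\Lambda$, while a semifinite algebra has no nonzero invariant functional.
\end{proof}

\end{document}
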